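\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{cor}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lm]{Example}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\csat}[1]{\textup{\textsc{Csat}}(\m #1)}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[CSAT over supernilpotent algebras]{Solving CSAT over supernilpotent algebras with the optimal number of evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{circuit satisfiability, solving equations, supernilpotent algebras, nilpotent groups, hitting sets}

\begin{document}

\begin{abstract}
We give a deterministic black-box algorithm that solves circuit satisfiability over any finite $s$-supernilpotent algebra with $O(n^s)$ evaluations, where $n$ is the number of inputs. For every algebra of supernilpotency class $s$ from a congruence modular variety we show that this number is optimal, and we construct hitting sets of matching size. For these algebras we also give an algorithm that inspects the circuit and runs in time $O(n^{s-1}k)$, where $k$ is the size of the circuit. In particular, equations over a finite nilpotent group of class $c$ are solved in time $O(n^{c-1}k)$. For groups of prime power order the previous exponent exceeded the order of the group. Finally, we extend the known linear time Monte Carlo algorithm to all finite supernilpotent algebras.
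\end{abstract}

\maketitle

\section{Introduction}

We study the cost of deciding whether an equation over a fixed finite algebra $\m A$ has a solution. Following Idziak and Krzaczkowski \cite{ik}, we let the two sides of the equation be given by a circuit.
\begin{description}
\item[$\csat A$] The input is a circuit over $\m A$ with $n$ input gates and two output gates, computing polynomial operations $p$ and $g$. Decide whether $p(x)=g(x)$ for some $x\in A^n$.
\end{description}
Throughout, $k\geq n$ is the size of the circuit. Terms are special circuits, so our upper bounds hold for equations between terms as well.

Goldmann and Russell \cite{gr} solved equations over nilpotent groups in polynomial time, and Horv\'ath \cite{horvath} treated both nilpotent groups and nilpotent rings. Their method was extended to supernilpotent algebras from congruence modular varieties by Kompatscher \cite{komp} and by Idziak and Krzaczkowski \cite{ik}. It tries all assignments with a bounded number of nonzero entries. The bound becomes the exponent of the running time, and at first it came from Ramsey's theorem. Much smaller exponents were found by K\'arolyi and Szab\'o \cite{ks} for rings, by F\"oldv\'ari \cite{foldvari} for groups, and by Aichinger \cite{aichinger} in general. The best general bound we know of is due to Kawa\l{}ek and Krzaczkowski \cite{kk}. For an algebra of prime power order $q^h$ with basic operations of arity at most $m$, their algorithm takes time $O(n^dk)$, where
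\[
d=|A|^{\log_q m+1}=(mq)^h.
\]
They also gave a linear time Monte Carlo algorithm, and raised the questions of finding an optimal black-box algorithm and of derandomization.

We show that the exponent can be taken to be the supernilpotency class.

\begin{thm}\label{thm-determ}
Let $\m A$ be a finite $s$-supernilpotent algebra, $s\geq1$.
\begin{enumerate}
\item $\csat A$ is solved by a deterministic black-box algorithm that makes $O(n^s)$ evaluations and runs in time $O(n^sk)$.
\item If $\m A$ belongs to a congruence modular variety, then $\csat A$ is solved deterministically in time $O(n^{s-1}k)$.
\end{enumerate}
Both algorithms find a solution when there is one. The same bounds hold for systems of any fixed number of equations.
\end{thm}

In the setting of \cite{kk} the class is always at most $d/(mq)$ (see Section~\ref{sec-back}), and it is often far smaller. Part (1) needs no assumption on the variety. Outside congruence modular varieties we know of no earlier polynomial bound for all supernilpotent algebras. For systems, the exponent in \cite{aichinger} grows linearly with the number of equations.

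The algorithm of part (1) chooses its queries adaptively. In the congruence modular case a fixed list of assignments is enough, and the exponent cannot be lowered for any algebra.

\begin{thm}\label{thm-hit}
Let $\m A$ be a finite algebra of supernilpotency class $s\geq1$ from a congruence modular variety.
\begin{enumerate}
\item One can construct, in time polynomial in $n$, a set $H\subseteq A^n$ of size $O(n^s)$ that contains a solution of every solvable equation over $\m A$ in $n$ variables.
\item Every deterministic black-box algorithm for $\csat A$ makes $\Omega(n^s)$ evaluations on some circuit with $n$ inputs and of size $O(n^s)$.
\end{enumerate}
\end{thm}

Congruence modularity can also be dropped from the randomized result of \cite{kk}.

\begin{thm}\label{thm-rand}
For every finite supernilpotent algebra $\m A$, the problem $\csat A$ has a linear time Monte Carlo algorithm with one-sided error.
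\end{thm}

Theorem~\ref{thm-determ} has the following form for classical structures.

\begin{cor}\label{cor-groups}
Let $c\geq1$, and let $\m A$ be a finite nilpotent group of class $c$, or a finite ring in which all products of $c+1$ elements vanish. Then $\csat A$ is solved deterministically in time $O(n^{c-1}k)$.
\end{cor}

For a group of order $q^h$ we have $c\leq h$, while $d=(2q)^h$. For instance, for the nonabelian groups of order $q^3$ the running time drops from $O(n^{8q^3}k)$ to $O(nk)$.

Theorem~\ref{thm-determ} comes from a greedy selection of variables. Let $D$ and $X$ be finite sets, let $0\in D$, and let $f\colon D^n\to X$. For $W\subseteq[n]=\set{1,\dots,n}$ we write $D^W$ for the set of points of $D^n$ that are $0$ outside $W$. The \emph{type over $W$} of a tuple $(i_1,\dots,i_r)$ of distinct indices outside $W$ is the restriction of $f$ to $D^{W\cup\set{i_1,\dots,i_r}}$, viewed as a function $D^W\times D^r\to X$. A set $W'\supseteq W$ is an \emph{$s$-extension} of $W$ if, for every such tuple with $r\leq s$, some tuple with entries in $W'\setminus W$ has the same length and the same type over $W$. The polynomial operations of an $s$-supernilpotent algebra are \emph{$s$-flat}, in a sense defined in Section~\ref{sec-back}. For such functions a bounded number of extensions captures the whole range.

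\begin{lm}\label{lm-core}
For every $s\geq1$ and every finite set $X$ there is a number $t$ with the following property. If $f\colon D^n\to X$ is $s$-flat and each set in the chain $W_0\subseteq W_1\subseteq\dots\subseteq W_t\subseteq[n]$ is an $s$-extension of the preceding one, then $f(D^{W_t})=f(D^n)$.
\end{lm}

Unlike \cite{aichinger,kk}, we do not introduce coordinates over a finite field, since they can raise the degree. The group $\mathbb Z_{q^2}$ has class $1$, but the carry in its addition has degree $q$.

Several of our steps adapt known ideas. Lemma~\ref{lm-ramsey} is a version of the Ramsey argument of \cite{gr,horvath,komp,ik}. The vertex-by-vertex correction in Lemma~\ref{lm-words} is modelled on the completion of corners in Host--Kra cube groups \cite{hk}. That an $s$-supernilpotent Mal'cev algebra admits an \emph{identity} test with $O(n^s)$ evaluations goes back to \cite{am}. The saving of a factor $n$ is an analogue of the Baur--Strassen theorem \cite{bs}, which Chukhin, Gajulapalli, Golovnev and Mihajlin \cite{cggm} use in the same way for identity testing over finite fields. The hitting set adapts Viola's generator for low degree polynomials \cite{viola}. Lee and Viola \cite{lv} apply that generator to $p$-groups through coordinates. The lower bound is a counting argument of the kind used for polynomials in \cite{abk}.

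Section~\ref{sec-back} collects definitions and quoted results, and Section~\ref{sec-cubes} contains the basic facts on cubes. Lemma~\ref{lm-core} is proved in Section~\ref{sec-range}. Theorems~\ref{thm-determ}, \ref{thm-hit} and~\ref{thm-rand} are proved in Sections~\ref{sec-determ}, \ref{sec-hit} and~\ref{sec-rand}, respectively. Section~\ref{sec-conc} explains what remains open and what a faster deterministic algorithm would entail.

\section{Background material}\label{sec-back}

Our algebras are finite and have finitely many basic operations. A polynomial operation is built from variables, constants and basic operations. The algebra is fixed, and hidden constants may depend on it and on the number of equations. Time is measured on a random access machine with words of $O(\log k)$ bits. A \emph{black-box algorithm} is given $n$ and $k$, and has access to the circuit only by evaluating its outputs at points of its choice.

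An \emph{$r$-cube} over $X$ is a map $c\colon\set{0,1}^r\to X$. We identify vertices with subsets of $[r]$ when convenient. An \emph{edge in direction $j$} is a pair of vertices that differ only in coordinate $j$. It is \emph{split} if $c$ takes different values at its ends.

Let $x,y\in D^n$ and let $B_1,\dots,B_r\subseteq[n]$ be pairwise disjoint. The \emph{box} from $x$ to $y$ with \emph{blocks} $B_1,\dots,B_r$ is the $r$-cube whose value at $\omega$ agrees with $y$ on $\bigcup_{\omega_j=1}B_j$ and with $x$ elsewhere. A function $f\colon D^n\to X$ is \emph{$s$-flat} if there is no box $b$ of dimension $s+1$ such that $f\circ b$ has exactly one split edge in some direction. The following facts are immediate.
\begin{enumerate}
\item[(F1)] A tuple of $s$-flat functions on $D^n$ is $s$-flat.
\item[(F2)] If $f$ is $s$-flat and $b$ is a box of any dimension, then the cube $f\circ b$ is $s$-flat.
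\item[(F3)] If an $s$-flat cube of dimension greater than $s$ takes the same value at all vertices but possibly one, then it is constant.
\end{enumerate}

An algebra $\m A$ is \emph{$s$-supernilpotent} if all its polynomial operations are $s$-flat. This is Bulatov's term condition \cite{bulatov,am} for the equality $[1_{\m A},\dots,1_{\m A}]=0_{\m A}$ with $s+1$ entries, written in the language of cubes. The least such $s$ is the \emph{supernilpotency class} of $\m A$. For groups it coincides with the nilpotency class \cite{ae,sv}.

Suppose that $f$ takes values in an abelian group and is a sum of functions that each depend on at most $s$ variables. Then its alternating sum over any box of dimension $s+1$ vanishes, so $f$ is $s$-flat. Hence the rings of Corollary~\ref{cor-groups} are $c$-supernilpotent, and the corollary follows from Theorem~\ref{thm-determ}(2). The same remark compares $s$ with $d$. By \cite[Lemma~3.1]{kk}, in suitable coordinates over $\mathbb F_q$ every polynomial operation has degree at most $\alpha(mq)^{h-\alpha}$ for some $\alpha\geq1$. This is at most $(mq)^{h-1}$, so the class is at most $d/(mq)$.

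We use Ramsey's theorem for hypergraphs and three further results. The first combines the nilpotency of finite supernilpotent algebras \cite{kearnes} with \cite[Theorem~6.2 and Corollary~7.4]{fm}.

\begin{thm}\label{thm-malcev}
A finite supernilpotent algebra from a congruence modular variety has a term $\m d$ with $\m d(x,y,y)=\m d(y,y,x)=x$ such that $x\mapsto\m d(x,a,b)$ is a permutation for all $a,b$.
\end{thm}

A multiset $Y$ in a finite abelian group is \emph{$\epsilon$-biased} if $|\E_{y\in Y}\chi(y)|\leq\epsilon$ for every nontrivial character $\chi$.

\begin{thm}[see \cite{cmr}]\label{thm-bias}
For a fixed finite abelian group $G$ and a fixed $\epsilon>0$, an $\epsilon$-biased multiset of size $O(n)$ in $G^n$ can be constructed in time polynomial in $n$.
\end{thm}

\begin{thm}[small-set expansion, {\cite[Chapter~10]{odonnell}}]\label{thm-sse}
For every finite set $D$ and every $\theta>0$ there is $\eta>0$ with the following property. Let $x$ be uniform in $D^n$. Let $x'$ be obtained from $x$ by resampling each coordinate, independently, with probability $\theta'\geq\theta$. Then every set $Z\subseteq D^n$ of density $\mu$ satisfies $\Pr[x\in Z,\ x'\in Z]\leq\mu^{1+\eta}$.
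\end{thm}

\section{Cubes over supernilpotent algebras}\label{sec-cubes}

Fix $s\geq1$ and a finite set $X$, and put $e=(|X|^s)!$. We write $|\omega|$ for the number of ones in a vertex $\omega$.

\begin{lm}\label{lm-period}
If $c$ is an $s$-flat $(e+s)$-cube over $X$ of the form $c(\omega)=\gamma(|\omega|)$, then $\gamma(e)=\gamma(0)$.
\end{lm}
\begin{proof}
Put $\Gamma_i=(\gamma(i),\dots,\gamma(i+s-1))$. Given $0\leq i<j\leq e$, take a box that starts at a vertex with $i$ ones and changes zeros to ones, with $s$ blocks of size $1$ and a last block of size $j-i$. The edges in the last direction carry the pairs $(\gamma(i+l),\gamma(j+l))$ for $0\leq l\leq s$. Exactly one edge has $l=0$, and exactly one has $l=s$. Flatness therefore gives
\[
\Gamma_i=\Gamma_j\iff\Gamma_{i+1}=\Gamma_{j+1}.
\]
Two of $\Gamma_0,\dots,\Gamma_{|X|^s}$ coincide. Going backwards, we get $\Gamma_0=\Gamma_l$ for some $1\leq l\leq|X|^s$. Going forwards, $\Gamma_i=\Gamma_{i+l}$ whenever $i+l\leq e$. Since $l$ divides $e$, we obtain $\Gamma_e=\Gamma_0$.
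\end{proof}

The \emph{support} of a point of $D^n$ is the set of its nonzero coordinates, and its \emph{weight} is the size of the support.

\begin{lm}\label{lm-ramsey}
There is $R=R(s,X)$ such that every $s$-flat $R$-cube $c$ over $X$ satisfies $c(\omega)=c(0)$ for some $\omega\neq0$. Moreover, every value of an $s$-flat function $f\colon D^n\to X$ is attained at a point of weight less than $R$.
\end{lm}
\begin{proof}
If $R$ is large, Ramsey's theorem gives a set of $e+s$ directions such that, on the subsets $\omega$ of this set, $c(\omega)$ depends only on $|\omega|$. Now apply Lemma~\ref{lm-period}.

If $x\in D^n$ has weight at least $R$, take a box from $x$ to the zero point whose blocks are $R$ single elements of the support of $x$. By (F2) and the first claim, $f(x)$ is attained at a point of smaller weight.
\end{proof}

For the rest of this section let $\m A$ be an $s$-supernilpotent algebra from a congruence modular variety. Fix $0\in A$ and, with $\m d$ as in Theorem~\ref{thm-malcev}, put
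\[
x\oplus y=\m d(x,0,y),\qquad x\ominus y=\m d(x,y,0).
\]
Then $x\oplus0=0\oplus x=x\ominus0=x$. The element $x$ is determined by $y$ and $x\ominus y$. In particular, $x\ominus y=0$ if and only if $x=y$.

A \emph{polynomial cube} is a cube $p\circ b$, where $p$ is a polynomial operation and $b$ is a box. All constant cubes and all $1$-cubes are polynomial. A polynomial cube remains so if we permute or reflect directions, fix some coordinates, or add dummy directions. Applying a polynomial operation pointwise to polynomial $r$-cubes gives a polynomial $r$-cube: use disjoint variables for the different cubes and take the unions of the corresponding blocks. By (F2), polynomial cubes are $s$-flat.

For an $r$-cube $c$ over $A$ with $r\geq1$, let $\partial c$ be the $(r-1)$-cube
\[
\partial c(\omega)=c(\omega,1)\ominus c(\omega,0).
\]
For $r\geq0$ put $\Delta c=\partial^rc\in A$. This is a polynomial operation of the $2^r$ entries of $c$.

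\begin{lm}\label{lm-delta}
\begin{enumerate}
\item In any cube $c$ over $A$, the entry $c(1,\dots,1)$ is determined by $\Delta c$ and the other entries.
\item If $c$ is a polynomial $(s+1)$-cube, then $\Delta c=0$.
\end{enumerate}
\end{lm}
\begin{proof}
For (1) use induction on the dimension. The given data determine $\partial c(1,\dots,1)$, and this together with $c(1,\dots,1,0)$ determines $c(1,\dots,1,1)$.

For (2) put $c'(\omega)=\Delta\bigl(\xi\mapsto c(\omega\cap\xi)\bigr)$. For each fixed $\xi$ the cube $\omega\mapsto c(\omega\cap\xi)$ is polynomial, so $c'$ is polynomial. If $\omega_j=0$, then $\xi\mapsto c(\omega\cap\xi)$ does not depend on direction $j$. It becomes the zero cube when $\partial$ removes that direction, so $c'(\omega)=0$. By (F3), $\Delta c=c'(1,\dots,1)=0$.
\end{proof}

\section{The range of a flat function}\label{sec-range}

In this section we prove Lemma~\ref{lm-core}. Consider a point of bounded weight that lies outside the chain. Any $s$ of its nonzero coordinates can be imitated inside each layer $W_{j+1}\setminus W_j$. We shall combine these partial copies into one point at which $f$ has the same value. The combinations are encoded by words, and we treat the words first.

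Fix $N\geq1$. Let $\Sigma$ be the alphabet of all pairs $(S,P)$ with $P\subseteq S\subseteq[N]$ and $1\leq|S|\leq s$, and let $\varepsilon$ be the empty word. For a word $u$ and $T\subseteq[N]$, let $u|_T$ be obtained by replacing each letter $(S,P)$ with $(S,P\cap T)$.

Let $F(u;T)\in X$ be defined for all words $u$ of length at most $L$ and all $T\subseteq[N]$. We call $F$ \emph{$L$-admissible} if the following hold for all words $\alpha,\beta,u$, all letters $(S,P)$ and all $T$:
\begin{enumerate}
\item[(A1)] $F(\alpha\,(S,P);\emptyset)=F(\alpha;P)$ whenever $|\alpha|<L$;
\item[(A2)] $F(\alpha u^e\beta;T)=F(\alpha\beta;T)$ whenever $|\alpha u^{e+s}\beta|\leq L$;
\item[(A3)] the $N$-cube $T\mapsto F(\alpha\,u|_T;T)$ is $s$-flat whenever $|\alpha u|\leq L$.
\end{enumerate}

\begin{lm}\label{lm-words}
There is $L=L(s,X,N)$ such that every $L$-admissible $F$ satisfies $F(\varepsilon;[N])=F(u;\emptyset)$ for some word $u$ of length at most $L$.
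\end{lm}
\begin{proof}
For each $L$ there are finitely many counterexamples, and a counterexample restricts to a counterexample for every smaller $L$. By K\H{o}nig's lemma it is therefore enough to find $u$ when $F$ is defined on all words and satisfies (A1)--(A3) with no restriction on lengths.

Words act on functions $\psi\colon\Sigma^*\to X$ by $(u\cdot\psi)(\alpha)=\psi(\alpha u)$, and $u\cdot(v\cdot\psi)=(uv)\cdot\psi$. Put $\psi_T=F(\,\cdot\,;T)$, and let $Q$ be the set of all functions $\beta\cdot\psi_T$. By (A1),
\[
(S,P)\cdot\psi_\emptyset=\psi_P .
\]
By (A2), every word of the form $u^e$ acts on $Q$ as the identity. For a word $u$ consider the cube
\[
c_u(T)=u|_T\cdot\psi_T\qquad(T\subseteq[N]).
\]
By (A3), evaluating its entries at any fixed $\alpha$ gives an $s$-flat cube.

We construct $u$ such that $c_u$ is constantly $\psi_\emptyset$. List the subsets of $[N]$ in order of nondecreasing size. For $u=\varepsilon$ we have $c_u(\emptyset)=\psi_\emptyset$. Suppose that $c_u(T)=\psi_\emptyset$ for all $T$ listed before a nonempty set $S$. These include all proper subsets of $S$, and none of them contains $S$.

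If $|S|>s$, apply (F3) to the face formed by the subsets of $S$, separately for each $\alpha$. This gives $c_u(S)=\psi_\emptyset$, so we keep $u$.

If $|S|\leq s$, let $v$ be the word $u|_S$ followed by the letter $(S,S)$. For every $T$ we have
\begin{equation}\label{eq-face}
v|_T\cdot\psi_\emptyset=u|_{S\cap T}\cdot\bigl((S,S\cap T)\cdot\psi_\emptyset\bigr)=c_u(S\cap T).
\end{equation}
Put $u'=v^{e-1}u$, so that $c_{u'}(T)=(v|_T)^{e-1}\cdot c_u(T)$. If $T$ is listed before $S$, then $S\cap T$ is a proper subset of $S$. By \eqref{eq-face} the word $v|_T$ fixes $\psi_\emptyset$, and so $c_{u'}(T)=\psi_\emptyset$. For $T=S$, equation \eqref{eq-face} gives $c_{u'}(S)=(v|_S)^e\cdot\psi_\emptyset=\psi_\emptyset$. We replace $u$ with $u'$.

At the end of the list we have $u\cdot\psi_{[N]}=c_u([N])=\psi_\emptyset$. Hence $\psi_{[N]}=u^e\cdot\psi_{[N]}=u^{e-1}\cdot\psi_\emptyset$. Evaluating at $\varepsilon$ gives $F(\varepsilon;[N])=F(u^{e-1};\emptyset)$.
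\end{proof}

We write $x\sqcup y$ for the union of two points of $D^n$ with disjoint supports.

\begin{proof}[Proof of Lemma~\ref{lm-core}]
Take $R$ from Lemma~\ref{lm-ramsey} and put $t=RK$, where $K$ is a large number, depending only on $s$ and $X$, that is specified below. Let $x\in D^n$. We have to show that $f(x)\in f(D^{W_t})$, and by Lemma~\ref{lm-ramsey} we may assume that $x$ has weight less than $R$.

One of the $R$ disjoint sets $W_{(i+1)K}\setminus W_{iK}$, $0\leq i<R$, misses the support of $x$. So for some $a\leq t-K$ we can write $x=w\sqcup y$, where $w\in D^{W_a}$ and the support of $y$ is disjoint from $W_{a+K}$. If this support is empty, we are done. Otherwise rename the variables so that it equals $[N]$, where $1\leq N<R$. For $T\subseteq[N]$ let $y_T$ agree with $y$ on $T$ and be $0$ elsewhere.

We call the numbers $j$ with $a\leq j<a+K$ \emph{levels}. Let $j$ be a level and let $S\subseteq[N]$ with $1\leq|S|\leq s$. Since $W_{j+1}$ is an $s$-extension of $W_j$, there is an injection $\iota_{S,j}\colon S\to W_{j+1}\setminus W_j$ such that $(\iota_{S,j}(i))_{i\in S}$ and $(i)_{i\in S}$ have the same type over $W_j$. For $P\subseteq S$, let $z_j(S,P)$ be the point whose coordinate $\iota_{S,j}(i)$ is the $i$-th coordinate of $y$ for $i\in P$, and whose other coordinates are $0$. The equality of types gives
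\begin{equation}\label{eq-copy}
f\bigl(w'\sqcup z_j(S,P)\bigr)=f(w'\sqcup y_P)\qquad\text{for all }w'\in D^{W_j}.
\end{equation}

Take $L=L(s,X,N)$ from Lemma~\ref{lm-words}. For $r\leq L$, colour each set of levels $j_1<\dots<j_r$ with the function
\[
(\sigma_1\cdots\sigma_r,\,T)\longmapsto f\bigl(w\sqcup z_{j_1}(\sigma_1)\sqcup\dots\sqcup z_{j_r}(\sigma_r)\sqcup y_T\bigr)
\]
on $\Sigma^r\times2^{[N]}$. Since $N<R$, both $L$ and the number of colours are bounded in terms of $s$ and $X$. By Ramsey's theorem we can choose $K$ so that there is always a set of $L$ levels on which the colour depends only on $r$. From now on we use only these levels. The displayed value then depends only on the word $u=\sigma_1\cdots\sigma_r$ and on $T$, and we denote it by $F(u;T)$. We check that $F$ is $L$-admissible.

Condition (A1) is \eqref{eq-copy}, applied at the level of the last letter.

For (A2), place the word $\alpha u^{e+s}\beta$ on increasing levels. Consider the $(e+s)$-dimensional box in which the points coming from $w$, $\alpha$, $\beta$ and $y_T$ are always present, and the $i$-th block switches the points coming from the $i$-th copy of $u$ from zero to their values. At the vertex $\omega$ the function $f$ takes the value $F(\alpha u^{|\omega|}\beta;T)$. Now (F2) and Lemma~\ref{lm-period} give (A2).

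For (A3), place $\alpha u$ on increasing levels. For $i\in[N]$, let the block $B_i$ consist of $i$ and of all indices $\iota_{S,j}(i)$ such that a letter $(S,P)$ of $u$ with $i\in P$ is placed on level $j$. These blocks are pairwise disjoint. Switching on the blocks $B_i$ with $i\in T$ gives the point that defines $F(\alpha\,u|_T;T)$. So (A3) follows from (F2).

By Lemma~\ref{lm-words} there is a word $u$ with $f(x)=F(\varepsilon;[N])=F(u;\emptyset)$. The right-hand side is a value of $f$ at a point of $D^{W_{a+K}}\subseteq D^{W_t}$.
\end{proof}

\section{Deterministic algorithms}\label{sec-determ}

\begin{proof}[Proof of Theorem~\ref{thm-determ}(1)]
Fix any element $0\in A$. For a system of $r$ equations, let $f\colon A^n\to X=A^{2r}$ be the tuple of all their sides. It is $s$-flat by (F1). Take $t$ from Lemma~\ref{lm-core} and start with $W_0=\emptyset$.

Given $W_j$, go through all tuples of at most $s$ distinct indices outside $W_j$ and compute their types over $W_j$. Keep the first tuple of each type. Let $W_{j+1}$ consist of $W_j$ and the entries of the tuples kept. This is an $s$-extension of $W_j$. After $t$ rounds, search $A^{W_t}$ exhaustively. By Lemma~\ref{lm-core}, it contains a solution if $A^n$ does.

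The number of types over $W_j$ is bounded in terms of $|W_j|$, $s$, $|A|$ and $r$. By induction, $|W_t|$ is bounded by a constant. Each type is thus computed with $O(1)$ evaluations, and the algorithm makes $O(n^s)$ evaluations in total. All of them are at points of bounded weight, and the remaining work takes time $O(n^s)$.
\end{proof}

For part (2) we answer these queries from a table, which can be filled faster than by evaluating its entries one at a time.

\begin{lm}\label{lm-table}
Let $\m A$ be an $s$-supernilpotent algebra from a congruence modular variety. Given a circuit of size $k$ for an $n$-ary polynomial operation $p$, the values of $p$ at all points of weight at most $s$ can be computed in time $O(n^{s-1}k)$.
\end{lm}
\begin{proof}
Points of weight at most $s-1$ are evaluated directly. Fix a point $z$ of weight $s-1$. For $i$ outside its support and $a\in A$, let $[i\mapsto a]$ be the point with $a$ in coordinate $i$ and $0$ elsewhere. It suffices to compute all the values $p(z\sqcup[i\mapsto a])$ in total time $O(k)$.

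Discard the gates from which the output cannot be reached. If the input $i$ is among them, then $p(z\sqcup[i\mapsto a])=p(z)$. Insert identity gates so that every gate has at most two outgoing wires. The size remains $O(k)$.

Let $\omega\mapsto z^\omega$ be the $(s-1)$-dimensional box from the zero point to $z$ whose blocks are the single elements of the support. Run the circuit on all its vertices. Each gate or wire $u$ then carries a polynomial $(s-1)$-cube $c_u$. Call an $(s-1)$-cube $c$ \emph{adjacent} to $u$ if the $s$-cube with opposite faces $c_u$ and $c$ is polynomial. There are finitely many $s$-cubes over $A$, so adjacency can be looked up in a fixed table.

For $c$ adjacent to $u$, overwrite the value of $u$ with $c$ and recompute the rest of the circuit. Let $\lambda_u(c)\in A$ be the result of applying $\Delta$ to the new output cube. We compute the functions $\lambda_u$ in reverse topological order, each in constant time.
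\begin{itemize}
\item If $u$ is the output gate, then $\lambda_u(c)=\Delta c$.
\item Let $u$ be a wire entering a gate $v$. Apply the operation of $v$ to $c$ and to the unchanged cubes on the other incoming wires. The result $c'$ is adjacent to $v$, and $\lambda_u(c)=\lambda_v(c')$.
\item If $u$ is a gate with one outgoing wire $u_1$, then $\lambda_u=\lambda_{u_1}$.
\item Let $u$ be a gate with two outgoing wires $u_1,u_2$. For $\alpha,\beta\in\set{0,1}$, let $C(\alpha,\beta,\cdot)$ be the output when $u_1$ carries $c_u$ or $c$ according as $\alpha$ is $0$ or $1$, and $u_2$ carries $c_u$ or $c$ according as $\beta$ is $0$ or $1$. Regard $u_1$ and $u_2$ as additional inputs. As a function of $(\alpha,\beta,\omega)$, every input is a polynomial $(s+1)$-cube, and hence so is $C$. Put $\sigma(\alpha,\beta)=\Delta C(\alpha,\beta,\cdot)$. By Lemma~\ref{lm-delta}(2), $\Delta\sigma=\Delta C=0$. By Lemma~\ref{lm-delta}(1), $\lambda_u(c)=\sigma(1,1)$ is therefore determined by $\sigma(1,0)=\lambda_{u_1}(c)$, by $\sigma(0,1)=\lambda_{u_2}(c)$, and by $\sigma(0,0)$, which is known from the unmodified run.
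\end{itemize}

An input gate $i$ outside the support of $z$ carries the constant cube $0$, so the constant cube $a$ is adjacent to it. We have thus computed
\[
\lambda_i(a)=\Delta\bigl(\omega\mapsto p(z^\omega\sqcup[i\mapsto a])\bigr).
\]
All entries of this cube except the one at $(1,\dots,1)$ are values of $p$ at points of weight at most $s-1$. Lemma~\ref{lm-delta}(1) gives the remaining entry $p(z\sqcup[i\mapsto a])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-determ}(2)]
Compute the table of Lemma~\ref{lm-table} for each side $p$ of each equation. If $x$ has weight greater than $s$, then it is the vertex $(1,\dots,1)$ of an $(s+1)$-dimensional box whose other vertices have smaller weight. By Lemma~\ref{lm-delta}, the values of $p$ at these vertices determine $p(x)$. By recursion, the value of $p$ at a point of bounded weight, given by its nonzero coordinates, is found in constant time. The algorithm of part (1) now runs in time $O(n^s)$. Since $n\leq k$, the total is $O(n^{s-1}k)$.
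\end{proof}

\section{Hitting sets and the lower bound}\label{sec-hit}

In this section $\m A$ has supernilpotency class $s\geq1$ and belongs to a congruence modular variety. Let $V$ be a finite abelian group. For $f\colon V\to A$ and $h\in V$ put
\[
\partial_hf(v)=f(v+h)\ominus f(v).
\]
We say that $f$ has \emph{degree at most $j$} if $\partial_{h_1}\cdots\partial_{h_{j+1}}f=0$ for all $h_1,\dots,h_{j+1}$. Translates of such a function have degree at most $j$. If $j\geq1$, then $\partial_hf$ has degree at most $j-1$, and if $j=0$, then $f$ is constant.

The next lemma is Viola's theorem \cite{viola} for this notion of degree. The operation $\ominus$ need not come from a group, so we use collision probabilities in place of characters of the range.

\begin{lm}\label{lm-viola}
Let $Y_1,Y_2,\dots$ be independent random elements of an $\epsilon$-biased multiset in $V$, and let $U$ be uniform in $V$. Put $\delta_0=0$ and $\delta_j=(3\delta_{j-1}+\epsilon^2)^{1/2}$. If $f\colon V\to A$ has degree at most $j$, then the distributions of $f(Y_1+\dots+Y_j)$ and $f(U)$ are at Euclidean distance at most $\delta_j$.
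\end{lm}
\begin{proof}
The case $j=0$ is trivial. Let $j\geq1$ and put $Z=Y_1+\dots+Y_{j-1}$ and $Y=Y_j$. Let $F(v)\in\mathbb R^A$ be the unit vector indexed by $f(v)$. The two distributions are $\nu=\E F(Z+Y)$ and $\beta=\E F(U)$.

For fixed $h,h'$, the inner product $\langle F(v+h),F(v+h')\rangle$ is the indicator of the event $\partial_{h-h'}f(v+h')=0$. By induction,
\begin{equation}\label{eq-collision}
\bigl|\E\langle F(Z+h),F(Z+h')\rangle-\E\langle F(U+h),F(U+h')\rangle\bigr|\leq\delta_{j-1}.
\end{equation}
Let $U'$ and $Y'$ be independent copies of $U$ and $Y$. Applying \eqref{eq-collision} with $(h,h')=(Y,U')$ gives
\[
\langle\nu,\beta\rangle=\E\langle F(Z+Y),F(Z+U')\rangle\geq\|\beta\|^2-\delta_{j-1}.
\]
Convexity, \eqref{eq-collision} with $(h,h')=(Y,Y')$, and Parseval's identity give
\begin{align*}
\|\nu\|^2&\leq\E_Z\|\E_YF(Z+Y)\|^2\leq\E_U\|\E_YF(U+Y)\|^2+\delta_{j-1}\\
&=\sum_\chi\|\widehat F(\chi)\|^2\,|\E\chi(Y)|^2+\delta_{j-1}\leq\|\beta\|^2+\epsilon^2+\delta_{j-1}.
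\end{align*}
Here we used $\widehat F(1)=\beta$ and $\sum_\chi\|\widehat F(\chi)\|^2=1$. The two estimates yield $\|\nu-\beta\|^2\leq3\delta_{j-1}+\epsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hit}(1)]
For $a\in A$ the map $\rho_a(x)=x\oplus a$ is a permutation of $A$. We have $\rho_a(0)=a$, and $\rho_0$ is the identity. Let $A=\set{a_1,\dots,a_l}$, $M=l!$ and $G=\mathbb Z_M^l$. The map
\[
\varphi\colon G\to A,\qquad\varphi(v)=\rho_{a_1}^{v_1}\cdots\rho_{a_l}^{v_l}(0),
\]
is well defined and onto.

For any $v,h_1,\dots,h_r\in G$, the cube $\omega\mapsto\varphi(v+\sum_j\omega_jh_j)$ is polynomial. Indeed, representing exponents by nonnegative integers, we obtain its entries by starting from $0$ and applying a fixed sequence of maps of the forms $\rho_a$ and $\rho_a^{\omega_j}$. The map $\rho_a^{\omega_j}$ is $x\mapsto x\oplus c(\omega)$, where $c$ is the polynomial cube equal to $0$ for $\omega_j=0$ and to $a$ for $\omega_j=1$.

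Let $V=G^n$ and let $\Phi\colon V\to A^n$ apply $\varphi$ in each coordinate. Given a solvable equation $p=g$, put $f=(p\ominus g)\circ\Phi$. Then all cubes $\omega\mapsto f(v+\sum_j\omega_jh_j)$ with $v,h_j\in V$ are polynomial. By Lemma~\ref{lm-delta}(2), $f$ has degree at most $s$.

Choose $v$ with $f(v)=0$, let $R=R(s,A)$, and pick $h_1,\dots,h_R\in V$ uniformly and independently. By Lemma~\ref{lm-ramsey}, $f$ always vanishes at one of the points $v+\sum_j\omega_jh_j$ with $\omega\neq0$. Each of these points is uniformly distributed, so $\Pr[f(U)=0]\geq2^{-R}$.

Fix $\epsilon>0$ so small that $\delta_s<2^{-R}$, and take an $\epsilon$-biased multiset $Y\subseteq V$ of size $O(n)$ from Theorem~\ref{thm-bias}. By Lemma~\ref{lm-viola}, $f$ vanishes at some sum of $s$ elements of $Y$. Hence
\[
H=\set{\Phi(y_1+\dots+y_s):y_1,\dots,y_s\in Y}
\]
contains a solution. It has $O(n^s)$ elements and does not depend on the equation.
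\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hit}(2)]
Since $\m A$ is not $(s-1)$-supernilpotent, some polynomial $s$-cube $c$ has exactly one split edge in some direction. After permuting and reflecting directions, this is the edge in the last direction that contains $(1,\dots,1)$. The polynomial cube $(\omega,\alpha)\mapsto c(\omega,\alpha)\ominus c(\omega,0)$ takes a value $b\neq0$ at $(1,\dots,1)$ and is $0$ elsewhere. So there are a polynomial operation $\tau$ and tuples $a_j^0,a_j^1\in A^r$, for some $r$, such that $\tau(a_1^{\omega_1},\dots,a_s^{\omega_s})$ equals $b$ for $\omega=(1,\dots,1)$ and $0$ for all other $\omega$.

Let $N=\lfloor n/(rs)\rfloor$, and take disjoint $r$-tuples of variables $x_{j,i}$ for $j\in[s]$ and $i\in[N]$. For $E\subseteq[N]^s$ put
\[
p_E=\bigoplus_{(i_1,\dots,i_s)\in E}\tau(x_{1,i_1},\dots,x_{s,i_s}),
\]
with any order and bracketing, and with $p_\emptyset=0$. For $I=(i_1,\dots,i_s)$, let $x^I$ assign $a_j^1$ to $x_{j,i_j}$ and $a_j^0$ to all other $x_{j,i}$. Then $p_E(x^I)=b$ if $I\in E$, and $p_E(x^I)=0$ otherwise.

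Consider the equation $0=b$ and all equations $p_E\ominus p_{E'}=b$, padded with unused gates to a common size $O(n^s)$. Let $H$ be the set of points that the algorithm queries on the first of them, which it rejects. Suppose that $|A|^{|H|}<2^{N^s}$. Then $p_E$ and $p_{E'}$ agree on $H$ for some $E\neq E'$, and we may assume that there is $I\in E\setminus E'$. On the equation $p_E\ominus p_{E'}=b$ the algorithm receives the same answers as before, so it rejects. But $x^I$ is a solution. Therefore $|H|\geq N^s/\log_2|A|=\Omega(n^s)$.
\end{proof}

\section{Randomized algorithm}\label{sec-rand}

As in \cite{kk}, the algorithm tests a constant number of uniformly random assignments. By (F1), the pair of sides of an equation is $s$-flat. Theorem~\ref{thm-rand} thus follows from the next lemma, applied to this pair and to the value it takes at a solution.

\begin{lm}
For all $s\geq1$ and all finite sets $D$ and $X$ there is $\kappa>0$ such that every nonempty fibre of an $s$-flat function $f\colon D^n\to X$ has density at least $\kappa$.
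\end{lm}
\begin{proof}
Let $Z$ be a fibre of density $\mu>0$, and let $R=R(s,X)$. Choose $x,y\in D^n$ uniformly, and put each index into one of $R$ blocks uniformly, all choices being independent. Let $\omega\mapsto x^\omega$ be the box from $x$ to $y$ with these blocks. If $x\in Z$, then by Lemma~\ref{lm-ramsey} we have $x^\omega\in Z$ for some $\omega\neq0$.

For fixed $\omega\neq0$, the point $x^\omega$ arises from $x$ by resampling each coordinate independently with probability $|\omega|/R\geq1/R$. With $\eta$ given by Theorem~\ref{thm-sse} for $\theta=1/R$, we get
\[
\mu\leq\sum_{\omega\neq0}\Pr[x\in Z,\ x^\omega\in Z]\leq2^R\mu^{1+\eta}.
\]
Hence $\mu\geq2^{-R/\eta}$.
\end{proof}

\section{Conclusions}\label{sec-conc}

For a supernilpotent algebra of class $s\geq1$ from a congruence modular variety, the optimal number of evaluations of a deterministic black-box algorithm, as a function of $n$, is $\Theta(n^s)$. This holds whether or not the queries may be adaptive. In particular, the Monte Carlo algorithm has no black-box derandomization that runs in linear time.

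For algorithms that inspect the circuit, the best conceivable result is deterministic linear time. Theorem~\ref{thm-determ}(2) attains it for $s=1$. For $s\geq2$ we can neither attain it nor rule it out. The following example shows that the problem contains polynomial identity testing in degree $s$ over any fixed finite field.

\begin{ex}
Let $\mathbb F$ be a finite field with more than $s$ elements. Every finite field embeds in such a field. Let $\m B$ be the ideal generated by $\xi$ in $\mathbb F[\xi]/(\xi^{s+1})$, with its ring operations and multiplication by the scalars from $\mathbb F$. This algebra has a group reduct, and it is $s$-supernilpotent because all products of $s+1$ elements vanish.

Take an arithmetic circuit of size $k$ over $\mathbb F$ that computes a formal polynomial $P$ of degree at most $s$. On inputs from $B$, the value of each gate $u$ is $c_u+r_u$, where $r_u\in B$ and $c_u\in\mathbb F$ is the value of $u$ at the origin. The constants $c_u$ are found in linear time. The product of two gates $u$ and $v$ has $B$-part $c_ur_v+c_vr_u+r_ur_v$. So we obtain a circuit over $\m B$ of size $O(k)$ that computes $P(x)-P(0)$.

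If $P_1,\dots,P_s$ are the homogeneous parts of $P$ of positive degree, then $P(\xi a)-P(0)=\sum_jP_j(a)\xi^j$ for $a\in\mathbb F^n$. Since $|\mathbb F|>s$, a nonzero $P_j$ does not vanish on all of $\mathbb F^n$. Thus $P=0$ if and only if $P(0)=0$ and none of the equations $P(x)-P(0)=b$ with $b\in B\setminus\set0$ has a solution.
\end{ex}

The best known deterministic bound for this identity test is $O(n^{s-1}k)$ \cite{cggm}, the same as in Theorem~\ref{thm-determ}(2). Any improvement of our bound for $\m B$ would therefore improve that one. Already for $s=2$, a linear time algorithm applied to $x^{\mathsf T}(M_1M_2-M_3)y$ would verify a product of $N\times N$ matrices over $\mathbb F$ deterministically in time $O(N^2)$.

Two smaller questions remain. First, we do not know whether the factor $n$ can be saved outside congruence modular varieties, since Lemma~\ref{lm-table} uses the Mal'cev term. Second, Ramsey's theorem has left the exponent but is still present in the hidden constants. These are computable, but they are far larger than the constants in \cite{kk}. It would be interesting to know how many rounds Lemma~\ref{lm-core} really needs.

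\end{document}
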